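\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Bal}{\operatorname{Bal}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Reg}{\mathbf{Reg}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cb}{\overline{\mathbb{C}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Nikishin systems on star-like sets: necessary and sufficient conditions for weak and strong asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiple orthogonal polynomials of a Nikishin system of $p$ measures on stars with $p+1$ rays satisfy a recurrence $zQ_n=Q_{n+1}+a_nQ_{n-p}$. We prove that $(a_p\cdots a_n)^{1/n}$ converges to a vector capacity $\cC$ of the supports if and only if all the generating measures are regular in the sense of Stahl and Totik. This is also equivalent to the $n$th root asymptotics of L\'opez-Garc\'ia and Mi\~na-D\'iaz, which we establish for arbitrary supports of positive capacity. We then show that, with $\cC$ computed for the full stars, the ratio $a_p\cdots a_n/\cC^n$ always has limits along the residue classes modulo $p(p+1)$. These limits are positive if and only if all the generating measures satisfy Szeg\H{o}'s condition. In that case we obtain the strong asymptotics of the polynomials, of the functions of the second kind, and of the Hermite--Pad\'e remainders.
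\end{abstract}

\section{Introduction}

Our starting point is the recurrence relation
\begin{equation}\label{rec}
zQ_n(z)=Q_{n+1}(z)+a_nQ_{n-p}(z),\qquad a_n>0,\quad n\geq p,
\end{equation}
with $p\geq1$ fixed and $Q_\ell(z)=z^\ell$ for $0\leq\ell\leq p$. By \cite{AKV}, its solutions are multiple orthogonal with respect to $p$ measures on the star $\{z:z^{p+1}\geq0\}$. The direct problem, in which the hypotheses are placed on the $a_n$, was studied in \cite{AKS} for summable perturbations of a constant sequence and in \cite{DL} for periodic sequences. We are concerned with the inverse problem, in which one starts from a Nikishin system generated by measures $\sigma_0,\ldots,\sigma_{p-1}$ on stars.

After the case $p=2$ had been treated in \cite{Lop}, L\'opez-Garc\'ia and Mi\~na-D\'iaz \cite{LM} developed the algebraic theory of these systems for all $p$. Their main asymptotic result \cite[Theorem 5.3]{LM} gives the zero distribution of $Q_n$, the $n$th root behavior of the functions of the second kind, and limits of geometric means of the $a_n$. It assumes that each $\sigma_k$ belongs to the Stahl--Totik class $\Reg$ and that its support is regular for the Dirichlet problem. L\'opez-Garc\'ia and L\'opez Lagomasino \cite{LL1,LL2} later proved ratio asymptotics, with period $p(p+1)$, when $\sigma_k'>0$ a.e. For Nikishin systems on the real line, weak asymptotics go back to \cite{GRS}. Strong asymptotics under Szeg\H{o}'s condition are due to Aptekarev \cite{Apt}, and were extended by Gonz\'alez Ricardo and L\'opez Lagomasino \cite{GL} to measures with a singular part and to decreasing multi-indices on a straight ray.

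All these theorems give sufficient conditions. For $p=1$ more is known: both regularity and Szeg\H{o}'s condition can be read off from the products $a_1\cdots a_n$. We prove that the same is true for every $p$.

Theorem \ref{thm:weak} concerns arbitrary supports of positive capacity. It states that
\[
\limsup_{n\to\infty}(a_p\cdots a_n)^{1/n}\leq\cC,
\]
where $\cC$ is determined by a vector equilibrium problem, and that the sequence converges to $\cC$ if and only if every $\sigma_k$ is in $\Reg$. The limit formulas of \cite{LM} for the coefficients and for the functions of the second kind are shown to be equivalent to this. Thus one hypothesis of \cite[Theorem 5.3]{LM} can be dropped, and the other is necessary.

Theorem \ref{thm:strong} describes the next order. With a natural definition of $a_0,\ldots,a_{p-1}$, and for arbitrary generating measures,
\[
\lim_{\substack{n\to\infty\\ n\equiv\rho\ (\mathrm{mod}\ p(p+1))}}\frac{a_0a_1\cdots a_n}{\cC^n}
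=\mathcal B_\rho\exp\Big(p\sum_{k=0}^{p-1}\int\log v_k\,d\mu_k\Big).
\]
Here $v_k$ is the density of $\sigma_k$ in the variable $z^{p+1}$ with respect to an arcsine measure, $(\mu_k)$ is the vector equilibrium measure, and $\cC$, $\mu_k$ and $\mathcal B_\rho>0$ depend only on the stars. The limit is positive exactly when all the $\sigma_k$ satisfy Szeg\H{o}'s condition, and then strong asymptotic formulas hold along the whole sequence. These formulas are the counterpart on stars of those in \cite{Apt,GL}. For the residue classes in which the substitution $\tau=z^{p+1}$ leads to diagonal multi-indices, the formula for $Q_n$ outside the star can be deduced from \cite{GL}. To our knowledge, the necessity statements and the formula displayed above are new for every $p\geq2$.

The converse theorems for $p=1$ depend on the $L^2$ minimality of orthogonal polynomials. Our main tool is a substitute for it, Theorem \ref{thm:comp}: the polynomials attached to a Nikishin system minimize a nonlinear functional up to a factor that depends neither on $n$ nor on the measures. As in \cite{LM,LL1,LL2}, the stars are bounded and consecutive stars are disjoint. We do not treat other configurations.

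Section \ref{sec:nik} recalls the algebraic facts that we need and introduces a normalization. The extremal property is proved in Section \ref{sec:ext}. Weak and strong asymptotics occupy Sections \ref{sec:weak} and \ref{sec:strong}, and Section \ref{sec:HP} applies them to Hermite--Pad\'e approximation.

\section{Nikishin systems on stars}\label{sec:nik}

\subsection{Definitions}

Let $\Delta_k=[\alpha_k,\beta_k]$, $0\leq k\leq p-1$, be non-degenerate compact intervals, contained in $[0,\infty)$ for even $k$ and in $(-\infty,0]$ for odd $k$, with $\Delta_k\cap\Delta_{k+1}=\emptyset$. Put $\Gamma_k=\{z:z^{p+1}\in\Delta_k\}$. Let $\sigma_k$ be a finite positive measure on $\Gamma_k$, with infinite support, that is invariant under rotation by $2\pi/(p+1)$. Its image under $z\mapsto\tau=z^{p+1}$ is denoted by $\sigma_k^*$. For the indices $k=-1$ and $k=p$ we agree that sets are empty, measures are zero, and polynomials are equal to $1$.

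Write $\widehat\nu(z)=\int(z-t)^{-1}d\nu(t)$. Define $s_{j,j}=\sigma_j$ and $ds_{k,j}=\widehat s_{k+1,j}\,d\sigma_k$ for $k<j$. The Nikishin system consists of the measures $s_j=s_{0,j}$, and $Q_n$ is the monic polynomial of least degree with
\[
\int Q_n(z)z^l\,ds_j(z)=0,\qquad 0\leq l\leq\Big\lfloor\frac{n-j-1}{p}\Big\rfloor,\quad 0\leq j\leq p-1.
\]
It has degree $n$ and satisfies \eqref{rec}, see \cite[Propositions 2.16, 3.1, Theorem 3.5]{LM}. The functions of the second kind are
\[
\Psi_{n,0}=Q_n,\qquad \Psi_{n,k}(z)=\int\frac{\Psi_{n,k-1}(t)}{z-t}\,d\sigma_{k-1}(t),\quad 1\leq k\leq p.
\]

We denote by $\ell=\ell(n)$ and $r=r(n)$ the remainders of $n$ modulo $p+1$ and modulo $p$, and we set
\[
n=\lambda p(p+1)+\rho,\quad 0\leq\rho<p(p+1),\qquad N=\Big\lfloor\frac n{p+1}\Big\rfloor,\qquad c_k=1-\frac kp .
\]
The bracket $[\,\cdot\,]$ equals $1$ if the enclosed statement is true and $0$ otherwise. Let $\chi_{n,k}(\tau)=|\tau|^{[k\neq\ell]}$, and let $\varepsilon_{n,k}=(-1)^r$ if $k>r$ and $\varepsilon_{n,k}=1$ if $k\leq r$. The letter $C$ stands for positive constants that depend only on $p$ and the intervals.

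\subsection{Known algebraic properties}

\begin{proposition}[\cite{LM,LL1}]\label{prop:alg}
There are monic polynomials $P_{n,k}$, $0\leq k\leq p-1$, with simple zeros in $(\alpha_k,\beta_k)$, such that $Q_n(z)=z^\ell P_{n,0}(z^{p+1})$ and the following statements hold.
\begin{itemize}
\item[(a)] The degrees $Z(n,k)$ satisfy $Z(n,k)-Z(n,k+1)=\lambda+[k<r]-[k<\ell]+[r<\ell]$.
\item[(b)] Starting from $h_{n,0}=1$, define recursively
\[
d\nu_{n,k}=\frac{\chi_{n,k}h_{n,k}\,d\sigma_k^*}{|P_{n,k-1}P_{n,k+1}|},\quad
\kappa_{n,k}^{-2}=\int P_{n,k}^2\,d\nu_{n,k},\quad
d\xi_{n,k}=\kappa_{n,k}^2P_{n,k}^2\,d\nu_{n,k},\quad h_{n,k+1}=|\widehat\xi_{n,k}|.
\]
Then $P_{n,k}$ is the monic orthogonal polynomial of degree $Z(n,k)$ for $\nu_{n,k}$.
\item[(c)] With $K_{n,k}=\kappa_{n,0}\cdots\kappa_{n,k}$ and $\tau=z^{p+1}$,
\[
\Psi_{n,k}(z)=\varepsilon_{n,k}\,z^{\ell(n-k)}K_{n,k-1}^{-2}\,\widehat\xi_{n,k-1}(\tau)\frac{P_{n,k}(\tau)}{P_{n,k-1}(\tau)},\qquad1\leq k\leq p.
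\]
\item[(d)] $a_n=K_{n-p,r}^2/K_{n,r}^2$ for $n\geq p$.
\item[(e)] The zeros of $P_{n,k}$ and $P_{n+1,k}$ interlace.
\end{itemize}
\end{proposition}

Part (a) combines Lemma 2.17 and Proposition 2.19 of \cite{LM}. Parts (b) and (c) restate Corollary 2.9, Definition 2.23 and Proposition 4.2 there, with all factors $|\tau|$ collected in $\chi_{n,k}$. Part (d) is derived at the end of the proof of \cite[Theorem 5.3]{LM} without any use of regularity. Part (e) is \cite[Theorem 3.1]{LL1}.

From (a) we get
\begin{equation}\label{deg}
\begin{gathered}
Z(n,k)=\lambda(p-k)+Z(\rho,k)=c_kN+O(1),\\
Z(n,k-1)+Z(n,k+1)-2Z(n,k)=[k=r]-[k=\ell],\qquad 1\leq k\leq p-1.
\end{gathered}
\end{equation}
The sign in (c) is given recursively in \cite{LM}: it is $1$ for $k=1$, and in passing from $k$ to $k+1$ it is multiplied by the sign of $\tau^{[k\neq\ell]}\widehat\xi_{n,k-1}/(P_{n,k-1}P_{n,k+1})$ on $\Delta_k$. This factor is $1$ for even $k$. By \eqref{deg} it is $(-1)^{[k=r]}$ for odd $k$, which gives $\varepsilon_{n,k}$.

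For $0\leq k\leq p-1$ we put $a_k:=K_{k,k}^{-2}$. (Fubini's theorem shows that $a_k=|\int z^k\,ds_k|$.) Then (d) becomes $a_ra_{r+p}\cdots a_n=K_{n,r}^{-2}$, and therefore
\begin{equation}\label{An}
A_n:=a_0a_1\cdots a_n=\prod_{j=n-p+1}^nK_{j,r(j)}^{-2},\qquad n\geq p-1 .
\end{equation}

\subsection{Normalization}

The $p\times p$ tridiagonal matrix with rows $(-1,2,-1)$ has the inverse
\[
G_{kj}=\frac{(\min(k,j)+1)(p-\max(k,j))}{p+1},\qquad 0\leq k,j\leq p-1 .
\]
Since these entries are positive, real numbers $x_k$ with $x_{-1}=x_p=0$ obey the maximum principle
\begin{equation}\label{max}
2x_k-x_{k-1}-x_{k+1}\leq b_k\ \text{ for all }k\quad\Longrightarrow\quad x_k\leq\sum_jG_{kj}b_j\ \text{ for all }k.
\end{equation}

Let $\gamma_{n,k}>0$ be the solution of $\gamma_{n,k}^2=\kappa_{n,k}^2\gamma_{n,k-1}\gamma_{n,k+1}$ with $\gamma_{n,-1}=\gamma_{n,p}=1$, and put
\[
F_{n,k}:=\gamma_{n,k}P_{n,k}.
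\]
Constants of this kind are used in \cite{LL1} to normalize the limits of ratios. The polynomial $F_{n,k}$ is orthonormal with respect to
\begin{equation}\label{Fmeas}
\frac{\chi_{n,k}h_{n,k}\,d\sigma_k^*}{|F_{n,k-1}F_{n,k+1}|},
\end{equation}
and $F_{n,k}^2$ times this measure is $\xi_{n,k}$. Telescoping gives
\begin{equation}\label{Kgamma}
K_{n,k}^2=\frac{\gamma_{n,0}\gamma_{n,k}}{\gamma_{n,k+1}},\qquad \prod_{k=0}^{p-1}K_{n,k}^2=\prod_{k=0}^{p-1}\kappa_{n,k}^{2(p-k)}=\gamma_{n,0}^{p+1}.
\end{equation}
Consequently, with the convention $\widehat\xi_{n,-1}=1$,
\begin{equation}\label{PsiF}
\gamma_{n,0}\Psi_{n,k}(z)=\varepsilon_{n,k}\,z^{\ell(n-k)}\,\widehat\xi_{n,k-1}(\tau)\frac{F_{n,k}(\tau)}{F_{n,k-1}(\tau)},\qquad0\leq k\leq p.
\end{equation}

\section{An extremal property}\label{sec:ext}

For $\tau\notin\Delta_k$, let $d_k(\tau)$ and $D_k(\tau)$ be the least and the greatest distance from $\tau$ to a point of $\Delta_k$. At $\infty$ we set $D_k/d_k=1$. If $x_0\in\Delta_k$ is the point nearest to $\tau$, then $\re\frac{\tau-x_0}{\tau-x}\geq d_k(\tau)^2/D_k(\tau)^2$ for all $x\in\Delta_k$. Hence every probability measure $\xi$ on $\Delta_k$ satisfies
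\begin{equation}\label{cauchy}
\frac{d_k(\tau)}{D_k(\tau)^2}\leq|\widehat\xi(\tau)|\leq\frac1{d_k(\tau)}.
\end{equation}
In particular, $C^{-1}\leq h_{n,k}\leq C$ on $\Delta_k$, and the functions $h_{n,k}$ are equicontinuous there.

The next lemma rests on a standard identity for functions of the second kind.

\begin{lemma}\label{lem:scalar}
Let $f$ be an orthonormal polynomial for a positive measure $\nu$ on $\Delta_k$. If $q$ is a polynomial with $\deg q\leq\deg f$, then
\[
|q/f|\leq(D_k/d_k)^2\,\|q\|_{L^2(\nu)}\qquad\text{in }\Cb\setminus\Delta_k .
\]
\end{lemma}

\begin{proof}
As a polynomial in $x$, the quotient $(q(\tau)f(x)-f(\tau)q(x))/(\tau-x)$ has degree less than $\deg f$. So
\[
q(\tau)\int\frac{f(x)^2}{\tau-x}\,d\nu(x)=f(\tau)\int\frac{q(x)f(x)}{\tau-x}\,d\nu(x).
\]
Apply \eqref{cauchy} on the left and the Cauchy--Schwarz inequality on the right.
\end{proof}

We call $(q_0,\ldots,q_{p-1})$ \emph{$n$-admissible} if each $q_k$ is a real polynomial of degree $Z(n,k)$ with all its zeros in $\Delta_k$. For such a vector put
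\[
I_k=\int\frac{q_k^2\,\chi_{n,k}\,d\sigma_k^*}{|q_{k-1}q_{k+1}|}.
\]

\begin{theorem}\label{thm:comp}
For every $n$, every $n$-admissible vector and every $k$,
\begin{equation}\label{comp}
\Big|\frac{q_k}{F_{n,k}}\Big|\leq C\Big(\frac{D_k}{d_k}\Big)^2\prod_{j=0}^{p-1}I_j^{G_{kj}}\qquad\text{in }\Cb\setminus\Delta_k .
\end{equation}
Moreover, if the infimum is taken over the $n$-admissible vectors of monic polynomials, then
\begin{equation}\label{extremal}
C^{-1}\gamma_{n,0}^{-(p+1)}\leq\inf\prod_{k=0}^{p-1}I_k^{p-k}\leq C\gamma_{n,0}^{-(p+1)} .
\end{equation}
The constants depend neither on $n$ nor on the measures $\sigma_k$.
\end{theorem}

\begin{proof}
Let $x_k$ be the maximum of $\log|q_k/F_{n,k}|$ on $\Delta_{k-1}\cup\Delta_{k+1}\cup\{\infty\}$, and let $x_{-1}=x_p=0$. On $\Delta_k$ we have $1/|F_{n,k\pm1}|\leq e^{x_{k\pm1}}/|q_{k\pm1}|$ and $h_{n,k}\leq C$. So the squared norm of $q_k$ with respect to \eqref{Fmeas} is at most $CI_ke^{x_{k-1}+x_{k+1}}$, and Lemma \ref{lem:scalar} gives
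\begin{equation}\label{onestep}
|q_k/F_{n,k}|^2\leq C(D_k/d_k)^4I_k\,e^{x_{k-1}+x_{k+1}}\qquad\text{in }\Cb\setminus\Delta_k.
\end{equation}
Taking the maximum, we find $2x_k-x_{k-1}-x_{k+1}\leq\log(CI_k)$. By \eqref{max}, $x_k\leq y_k:=\sum_jG_{kj}\log(CI_j)$. Since $\log(CI_k)+y_{k-1}+y_{k+1}=2y_k$, inserting these bounds in \eqref{onestep} proves \eqref{comp}.

As $G_{0j}=(p-j)/(p+1)$, the first inequality in \eqref{extremal} is \eqref{comp} for $k=0$ at $\infty$. For the second, take $q_k=P_{n,k}$. Then $I_k\leq C\kappa_{n,k}^{-2}$ because $h_{n,k}\geq C^{-1}$, and \eqref{Kgamma} applies.
\end{proof}

The product \eqref{An} involves $p$ different indices. The next lemma bounds it in terms of a single one.

\begin{lemma}\label{lem:shift}
There is an integer $d=d(p)\geq p$ such that $A_n\leq C\gamma_{n-d,0}^{-(p+1)}$ for all $n\geq d$.
\end{lemma}

\begin{proof}
By \eqref{deg} we can choose $d$ so that $s:=Z(j,k)-Z(n-d,k)$ satisfies $1\leq s\leq C$ for all $k$ and all $n-p<j\leq n$. By interlacing, $|P_{i+1,k\pm1}/P_{i,k\pm1}|$ lies between $C^{-1}$ and $C$ on $\Delta_k$ for every $i$. Also $\tau^{2s}\chi_{j,k}\leq C\chi_{n-d,k}$ and $h_{j,k}\leq Ch_{n-d,k}$ on $\Delta_k$. Thus $\tau^{2s}d\nu_{j,k}\leq C\,d\nu_{n-d,k}$, and the minimality of monic orthogonal polynomials gives
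\[
\kappa_{j,k}^{-2}\leq\int\tau^{2s}P_{n-d,k}^2\,d\nu_{j,k}\leq C\kappa_{n-d,k}^{-2}.
\]
Hence $K_{j,k}^{-2}\leq CK_{n-d,k}^{-2}$. In \eqref{An} the remainder $r(j)$ takes each value once, so the claim follows from \eqref{Kgamma}.
\end{proof}

\section{Weak asymptotics}\label{sec:weak}

\subsection{Definitions and results}

In this section $E_k=\supp\sigma_k^*$, and we assume only that $\capa E_k>0$. Let $\omega_k$ be the equilibrium measure of $E_k$, and let $g_k=-U^{\omega_k}-\log\capa E_k$ be its Green function. Here $U^\nu(\tau)=-\int\log|\tau-x|\,d\nu(x)$.

Among the vectors of positive measures $\nu_k$ on $E_k$ with masses $c_k$, a unique vector $(\mu_0,\ldots,\mu_{p-1})$ minimizes the energy
\[
\sum_k\int U^{\nu_k}d\nu_k-\sum_k\int U^{\nu_k}d\nu_{k+1}.
\]
Its components have finite energy, and there are constants $w_k$ such that
\begin{equation}\label{equil}
U^{\mu_k}-\tfrac12\big(U^{\mu_{k-1}}+U^{\mu_{k+1}}\big)\
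\begin{cases}\leq w_k&\text{on }\supp\mu_k,\\ \geq w_k&\text{q.e. on }E_k,\end{cases}
\end{equation}
see \cite[Chapter 5]{NS} and \cite[Lemma 5.1]{LM}. The minimal energy is $J=\sum_kc_kw_k$. Define
\[
t_k=2\sum_jG_{kj}w_j,\qquad V_k=t_k-U^{\mu_k},\qquad \overline V_k=\tfrac12(V_{k-1}+V_{k+1}),
\]
with $t_{-1}=t_p=0$ and $V_{-1}=V_p=0$, and put
\[
\cC:=e^{-t_0}=e^{-2pJ/(p+1)}.
\]
For $p=1$ this is $\capa E_0$. Summing the equations $2t_j-t_{j-1}-t_{j+1}=2w_j$ gives
\begin{equation}\label{tw}
t_0+t_k-t_{k+1}=2\sum_{j=0}^kw_j,\qquad 0\leq k\leq p-1 .
\end{equation}

A measure $\sigma$ is in $\Reg$ if the $L^2(\sigma)$ norms $e_n(\sigma)$ of its monic orthogonal polynomials satisfy $e_n(\sigma)^{1/n}\to\capa(\supp\sigma)$. It is shown in the proof of \cite[Lemma 5.5]{LM} that $e_{m(p+1)}(\sigma_k)=e_m(\sigma_k^*)$ and $\capa(\supp\sigma_k)^{p+1}=\capa E_k$. Since also $e_{n+1}(\sigma_k)\leq Ce_n(\sigma_k)$, we have $\sigma_k\in\Reg$ if and only if $\sigma_k^*\in\Reg$.

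\begin{theorem}\label{thm:weak}
Assume that $\capa E_k>0$ for $0\leq k\leq p-1$. Then $\limsup_n(a_p\cdots a_n)^{1/n}\leq\cC$, and the following statements are equivalent.
\begin{itemize}
\item[(i)] $\sigma_k\in\Reg$ for every $k$.
\item[(ii)] $\lim_n(a_p\cdots a_n)^{1/n}=\cC$.
\item[(iii)] For $0\leq k\leq p-1$,
\[
\lim_{m\to\infty}\big(a_{p+k}\,a_{2p+k}\cdots a_{mp+k}\big)^{1/m}=\exp\Big(-\frac{2p}{p+1}\sum_{j=0}^kw_j\Big).
\]
\item[(iv)] For $1\leq k\leq p$, locally uniformly in $\C\setminus(\Gamma_{k-1}\cup\Gamma_k\cup\{0\})$,
\begin{equation}\label{rootPsi}
\lim_{n\to\infty}\frac1n\log|\Psi_{n,k}(z)|=\frac{V_k(z^{p+1})-V_{k-1}(z^{p+1})-t_0}{p+1}.
\end{equation}
\end{itemize}
When they hold, \eqref{rootPsi} is also valid for $k=0$. Moreover, the normalized zero counting measures of $P_{n,k}$ converge weak-star to $\mu_k/c_k$, and those of $Q_n$ converge to the rotationally invariant lift of $\mu_0$ to $\Gamma_0$.
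\end{theorem}

By \eqref{tw}, the limits in (iii) and (iv) are those of \cite[Theorem 5.3, Corollary 5.4]{LM}. The hypotheses made there exclude, for instance, any $\sigma_k^*$ with an isolated mass point.

\subsection{Auxiliary results}

We shall use the following classical facts. In (P3) and (P4), $E\subset\mathbb R$ is a compact set of positive capacity.
\begin{itemize}
\item[(P1)] \emph{Domination} \cite[Theorem II.3.2]{SaT}. Let $\mu,\nu$ be compactly supported positive measures, with $\mu$ of finite energy and $\|\nu\|\leq\|\mu\|$. If $U^\mu\leq U^\nu+c$ holds $\mu$-a.e., then it holds in $\C$.
\item[(P2)] \emph{Lower envelope} \cite[Theorem I.6.9]{SaT}. If positive measures $\nu_n$ on a fixed compact set converge weak-star to $\nu$, then $\liminf U^{\nu_n}=U^\nu$ q.e.
\item[(P3)] \emph{Weighted Fekete polynomials} \cite[Theorem I.3.3, Section III.1]{SaT}. Let $\mu$ be a positive measure on $E$ of finite energy and mass $c>0$. Suppose that $t-U^\mu$ agrees q.e. on $E$ with a continuous function $Y$. Given degrees $cN+O(1)$, there are real polynomials $T$ of these degrees, with zeros in $E$ and leading coefficient $e^{Nt}$, such that $\max_E|T|e^{-NY}\leq e^{o(N)}$ and $N^{-1}\log|T|\to t-U^\mu$ locally uniformly off $E$.
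\item[(P4)] \cite[Theorems 1.1.4, 3.1.1]{StT}. Let $f_M$ be the orthonormal polynomials of a measure with support $E$, and let $g$ be the Green function of $E$. Then $\liminf(M^{-1}\log|f_M|-g)\geq0$ locally uniformly off the convex hull of $E$. If the measure is in $\Reg$, then $\limsup|f_M|^{1/M}\leq1$ q.e. on $E$.
\end{itemize}

For a measure $\nu$ on $\Delta_{k-1}\cup\Delta_{k+1}$, let $\Bal_k\nu$ be its balayage onto $E_k$, that is, the $\nu$-integral of the harmonic measures of $\Cb\setminus E_k$. It has the same mass as $\nu$, and $U^{\Bal_k\nu}-U^\nu$ is constant q.e. on $E_k$ \cite[Section II.4]{SaT}.

\begin{lemma}\label{lem:equil}
We have $V_k=\overline V_k$ q.e. on $E_k$, and $V_k>\overline V_k$ in $\C\setminus E_k$. Furthermore,
\begin{equation}\label{bal}
\mu_k=\tfrac12\Bal_k(\mu_{k-1}+\mu_{k+1})+[k=0]\,\frac{p+1}{2p}\,\omega_0,
\end{equation}
and there is $\theta\in(0,1)$ such that $2\theta\omega_k\leq\mu_k\leq\theta^{-1}\omega_k$ for all $k$.
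\end{lemma}

\begin{proof}
The function $V_k-\overline V_k$ equals $w_k$ minus the left-hand side of \eqref{equil}. The mass of $\frac12(\mu_{k-1}+\mu_{k+1})$ is $c_k$ if $k\geq1$, and $1-\frac{p+1}{2p}$ if $k=0$. So (P1) gives $V_k\geq\overline V_k$ in $\C$, and \eqref{equil} gives equality q.e. on $E_k$. In the domain $\C\setminus E_k$ the difference is superharmonic. It is not identically zero, being unbounded if $k=0$ and not harmonic if $k\geq1$. Hence it is positive.

Let $\mu'$ be the right-hand side of \eqref{bal}. By Harnack's inequality, $\mu'$ lies between two positive multiples of $\omega_k$, so it has finite energy. Its mass is $c_k$, and $U^{\mu'}-U^{\mu_k}$ is constant q.e. on $E_k$. Thus $\mu'-\mu_k$ has zero energy, and it vanishes by \cite[Lemma I.1.8]{SaT}.
\end{proof}

\begin{proposition}\label{prop:lower}
For each $k$,
\[
\liminf_n\frac1N\log\gamma_{n,k}\geq t_k,\qquad \liminf_n\Big(\frac1N\log|F_{n,k}|-V_k\Big)\geq0,
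\]
the latter locally uniformly in $\C\setminus\Delta_k$. If some $\sigma_j^*$ is not in $\Reg$, then $\limsup_nN^{-1}\log\gamma_{n,0}>t_0$.
\end{proposition}

\begin{proof}
Let $M=\lfloor\theta N\rfloor$, and let $f_{M,k}$ be the orthonormal polynomial of degree $M$ for $\sigma_k^*$. The function
\[
\eta_{M,k}=M^{-1}\log|f_{M,k}|-g_k
\]
is harmonic in $\Cb\setminus\Delta_k$. By (P4) and the minimum principle, $\eta_{M,k}\geq-o(1)$ on compact subsets of $\Cb\setminus\Delta_k$. By definition, $\sigma_k^*\in\Reg$ if and only if $\eta_{M,k}(\infty)\to0$. Put $\eta_{M,-1}=\eta_{M,p}=0$.

By Lemma \ref{lem:equil}, the measure $\mu_k-\theta\omega_k$ is positive, with mass $c_k-\theta>0$. The function
\[
t_k+\theta\log\capa E_k-U^{\mu_k-\theta\omega_k}=V_k-\theta g_k
\]
agrees q.e. on $E_k$ with $\overline V_k$, which is continuous on $\Delta_k$. Let $T_{n,k}$ be the polynomials of degree $Z(n,k)-M$ provided by (P3), and put $q_k=f_{M,k}T_{n,k}$. This vector is $n$-admissible. The logarithm of the modulus of the leading coefficient of $q_k$ is $Nt_k+M\eta_{M,k}(\infty)+O(1)$, and
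\[
\log|q_k|=NV_k+M\eta_{M,k}+o(N)
\]
locally uniformly in $\C\setminus\Delta_k$. Since $\int q_k^2e^{-2N\overline V_k}d\sigma_k^*\leq e^{o(N)}$, it follows that
\begin{equation}\label{Ik}
\log I_k\leq-M\min_{\Delta_k}\eta_{M,k-1}-M\min_{\Delta_k}\eta_{M,k+1}+o(N).
\end{equation}
In particular $\log I_k\leq o(N)$, and \eqref{comp} yields both lower bounds. At $\infty$ it gives more precisely
\begin{equation}\label{gain}
\log\gamma_{n,0}\geq Nt_0+M\eta_{M,0}(\infty)-\sum_iG_{0i}\log I_i-O(1).
\end{equation}

Suppose that $\sigma_j^*\notin\Reg$. Then $\eta_{M,j}(\infty)\geq\delta>0$ for infinitely many $M$, and each of these equals $\lfloor\theta N\rfloor$ for some $n$. If $j=0$, the claim follows at once from \eqref{gain}. If $j\geq1$, fix a domain that contains $\Delta_{j-1}\cup\{\infty\}$ and whose closure misses $\Delta_j$. Harnack's inequality in this domain gives $\min_{\Delta_{j-1}}\eta_{M,j}\geq\delta'>0$ for all large $M$ in our sequence. By \eqref{Ik}, $\log I_{j-1}\leq-\delta'M+o(N)$, and the claim follows from \eqref{gain} because $G_{0,j-1}>0$.
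\end{proof}

\begin{lemma}\label{lem:BM}
Assume that $\sigma_k^*\in\Reg$. Let $q_n$ be polynomials of degree $Z(n,k)$ with zeros in $\Delta_k$ such that
\[
\sup_n\int\tau^2|q_n|^2e^{-2N\overline V_k}\,d\sigma_k^*<\infty .
\]
Then $\limsup_n(N^{-1}\log|q_n|-V_k)\leq0$ locally uniformly in $\C\setminus\Delta_k$.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, choose a polynomial $T$, positive on $\Delta_k$, with $|\log T+\overline V_k|\leq\epsilon$ there. The polynomials $\tau q_nT^N$ have degree $O(N)$ and $L^2(\sigma_k^*)$ norm $O(e^{\epsilon N})$. Expanding them in orthonormal polynomials and using (P4), we find that they are at most $e^{\epsilon N+o(N)}$ in modulus at quasi every point of $E_k$. Letting $\epsilon\to0$ along a sequence gives
\begin{equation}\label{qe}
\limsup_nN^{-1}\log|q_n|\leq\overline V_k=V_k\qquad\text{q.e. on }E_k .
\end{equation}

Write $N^{-1}\log|q_n|=t^{(n)}-U^{\nu_n}$, where $N\nu_n$ is the zero counting measure of $q_n$. It suffices to consider subsequences along which $t^{(n)}\to t\in[-\infty,\infty]$ and $\nu_n\to\nu$ weak-star. Then $\|\nu\|=c_k$, and $U^{\nu_n}\to U^\nu$ locally uniformly off $\Delta_k$. The case $t=-\infty$ is trivial. By (P2) and \eqref{qe}, $t-U^\nu\leq t_k-U^{\mu_k}$ q.e. on $E_k$, hence $\mu_k$-a.e. In particular $t<\infty$. By (P1) the inequality holds in $\C$, which proves the lemma.
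\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}

Lemma \ref{lem:shift} and Proposition \ref{prop:lower} give $\limsup A_n^{1/n}\leq e^{-t_0}=\cC$. They also give $\liminf A_n^{1/n}<\cC$ if some $\sigma_j$ is not in $\Reg$. This proves the first assertion and the implication (ii)$\Rightarrow$(i).

(i)$\Rightarrow$(iv). Let $X_k\subset\C\setminus\Delta_k$ be any non-empty compact sets with $X_k\supset\Delta_{k-1}\cup\Delta_{k+1}$. Put
\[
x_{n,k}=\max_{X_k}\big(N^{-1}\log|F_{n,k}|-V_k\big),\qquad x_{n,-1}=x_{n,p}=0.
\]
On $\Delta_k$ we have $\chi_{n,k}h_{n,k}\geq\tau^2/C$ and $|F_{n,k-1}F_{n,k+1}|\leq\exp N(2\overline V_k+x_{n,k-1}+x_{n,k+1})$. As $F_{n,k}$ is orthonormal for \eqref{Fmeas}, Lemma \ref{lem:BM} applies to $q_n=e^{-N(x_{n,k-1}+x_{n,k+1})/2}F_{n,k}$. It gives
\[
2x_{n,k}-x_{n,k-1}-x_{n,k+1}\leq o(1),
\]
so $x_{n,k}\leq o(1)$ by \eqref{max}. Together with Proposition \ref{prop:lower}, this shows that
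\[
N^{-1}\log|F_{n,k}|\to V_k\qquad\text{locally uniformly in }\C\setminus\Delta_k .
\]
Averaging over a large circle, we get $N^{-1}\log\gamma_{n,k}\to t_k$. Now \eqref{PsiF} and \eqref{cauchy} yield \eqref{rootPsi} for $0\leq k\leq p$.

We have also obtained $N^{-1}\log|P_{n,k}|\to-U^{\mu_k}$ off $\Delta_k$. A measure on $\Delta_k$ is determined by its potential off $\Delta_k$, so the statement on the zeros of $P_{n,k}$ follows. The one for $Q_n$ follows from $Q_n(z)=z^\ell P_{n,0}(z^{p+1})$.

(iv)$\Rightarrow$(iii). By Proposition \ref{prop:alg}(c) and \eqref{cauchy}, the mean of $\log|\Psi_{n,k+1}|$ over a fixed large circle $|z|=R$ is
\[
-2\log K_{n,k}+(Z(n,k+1)-Z(n,k))(p+1)\log R+O(1).
\]
Comparing with the mean of the right-hand side of \eqref{rootPsi}, and using \eqref{deg} and \eqref{tw}, we obtain $N^{-1}\log K_{n,k}\to\sum_{j\leq k}w_j$. Since $a_ka_{p+k}\cdots a_{mp+k}=K_{mp+k,k}^{-2}$ and $N/m\to p/(p+1)$ for $n=mp+k$, (iii) follows.

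(iii)$\Rightarrow$(ii). Split $a_p\cdots a_n$ according to residues modulo $p$. Each part has $n/p+O(1)$ factors, so $n^{-1}\log(a_p\cdots a_n)\to-\frac2{p+1}\sum_j(p-j)w_j=-t_0$. \qed

\section{Strong asymptotics}\label{sec:strong}

\subsection{Definitions and results}

In this section $\omega_k$, $g_k$, $\mu_k$, $t_k$, $V_k$ and $\cC$ refer to the sets $E_k=\Delta_k$, whatever the supports of the $\sigma_k^*$ may be. Lemma \ref{lem:equil} applies to this choice, and $\omega_k$ is the arcsine measure of $\Delta_k$. Write $d\sigma_k^*=v_k\,d\omega_k+(\text{singular part})$. We say that $\sigma_k$ satisfies \emph{Szeg\H{o}'s condition} if $\log v_k\in L^1(\omega_k)$. By Lemma \ref{lem:equil}, this is the same as $\int\log v_k\,d\mu_k>-\infty$.

Let $\varphi_k$ be the conformal map of $\Cb\setminus\Delta_k$ onto the exterior of the unit disk with $\varphi_k(\infty)=\infty$ and $\varphi_k'(\infty)>0$. Put
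\[
R_k(\tau)=\frac1{\widehat\omega_k(\tau)}=\sqrt{(\tau-\alpha_k)(\tau-\beta_k)},\qquad
\Phi_k(\tau)=\exp\Big(pt_k+p\int\log(\tau-x)\,d\mu_k(x)\Big),
\]
and $R_{-1}=1$. The function $\Phi_k$ is single-valued in $\C\setminus\Delta_k$, because $p\mu_k$ has the integer mass $p-k$.

For real $u\in L^1(\omega_k)$, let $\cH_ku$ be its harmonic extension to $\Cb\setminus\Delta_k$. A \emph{Szeg\H{o} function} for $\Delta_k$ is a holomorphic function $X$ in $\Cb\setminus\Delta_k$ with $X(\infty)>0$ and $\log|X|=\cH_ku$ for some such $u$. Its boundary values $X^\pm$ from above and below are conjugate and have modulus $e^u$ a.e.

Suppose that all the $\sigma_k$ satisfy Szeg\H{o}'s condition. Lemma \ref{lem:system} below shows that for each $\rho$ there are unique functions $S_{\rho,k}$ such that $S_{\rho,k}/\varphi_k^{Z(\rho,k)}$ is a Szeg\H{o} function for $\Delta_k$ and
\begin{equation}\label{bvp}
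|S_{\rho,k}^\pm|^2\,\frac{2\chi_{\rho,k}v_k}{|R_{k-1}|}=|S_{\rho,k-1}S_{\rho,k+1}|\qquad\text{a.e. on }\Delta_k,\quad 0\leq k\leq p-1,
\end{equation}
where $S_{\rho,-1}=S_{\rho,p}=1$. For $n=\lambda p(p+1)+\rho$ put
\[
\Pi_{n,k}=\Phi_k^\lambda S_{\rho,k},\qquad \Pi_{n,-1}=\Pi_{n,p}=1,
\]
and let $\pi_n$ be the leading coefficient of $\Pi_{n,0}$ at $\infty$.

\begin{theorem}\label{thm:strong}
{\rm(a)} There are constants $\mathcal B_\rho>0$, depending only on $p$, $\rho$ and the intervals, such that for every Nikishin system on the stars $\Gamma_k$ and every $0\leq\rho<p(p+1)$,
\begin{equation}\label{szego}
\lim_{\lambda\to\infty}\frac{a_0a_1\cdots a_n}{\cC^n}=\mathcal B_\rho\exp\Big(p\sum_{k=0}^{p-1}\int\log v_k\,d\mu_k\Big),\qquad n=\lambda p(p+1)+\rho .
\end{equation}
In particular, $a_p\cdots a_n/\cC^n$ is bounded away from zero if every $\sigma_k$ satisfies Szeg\H{o}'s condition, and it tends to zero otherwise.

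{\rm(b)} Suppose that every $\sigma_k$ satisfies Szeg\H{o}'s condition. Then, for $0\leq k\leq p-1$ and $n\to\infty$,
\begin{equation}\label{strongF}
\frac{F_{n,k}}{\Pi_{n,k}}\to1\ \text{ locally uniformly in }\Cb\setminus\Delta_k,\qquad
\int\frac{|F_{n,k}-2\re\Pi_{n,k}^+|^2}{|\Pi_{n,k}^+|^2}\,d\omega_k\to0 .
\end{equation}
In particular, $Q_n(z)=\pi_n^{-1}z^\ell\,\Pi_{n,0}(z^{p+1})(1+o(1))$ locally uniformly in $\Cb\setminus\Gamma_0$. For $1\leq k\leq p$ and $\tau=z^{p+1}$,
\begin{equation}\label{strongPsi}
\Psi_{n,k}(z)=\frac{\varepsilon_{n,k}\,z^{\ell(n-k)}}{\pi_nR_{k-1}(\tau)}\,\frac{\Pi_{n,k}(\tau)}{\Pi_{n,k-1}(\tau)}\,(1+o(1))
\end{equation}
locally uniformly in $\C\setminus(\Gamma_{k-1}\cup\Gamma_k\cup\{0\})$.
\end{theorem}

\subsection{Auxiliary results}

Systems like \eqref{bvp} were introduced in \cite{Apt}, and solved by a contraction argument in \cite[Section 3.1]{GL}. Formula \eqref{dual} below is what brings the equilibrium measure into \eqref{szego}.

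\begin{lemma}\label{lem:system}
Given real $b_k\in L^1(\omega_k)$, there are unique functions $u_k$, harmonic in $\Cb\setminus\Delta_k$, such that
\begin{equation}\label{system}
2u_k=\cH_k(u_{k-1}+u_{k+1}+b_k),\qquad0\leq k\leq p-1,\quad u_{-1}=u_p=0 .
\end{equation}
They depend linearly on $(b_k)$, and
\begin{equation}\label{dual}
(p+1)u_0(\infty)=p\sum_{k=0}^{p-1}\int b_k\,d\mu_k .
\end{equation}
\end{lemma}

\begin{proof}
Consider vectors of continuous functions $u_k$ on $\Delta_{k-1}\cup\Delta_{k+1}\cup\{\infty\}$, with the norm $\max_k\|u_k\|_\infty/\sin\frac{(k+1)\pi}{p+1}$. The operator $(u_k)\mapsto(\frac12\cH_k(u_{k-1}+u_{k+1}))$ has norm at most $\cos\frac\pi{p+1}<1$. This gives existence, uniqueness and linearity. By \eqref{bal} and \eqref{system},
\[
\int(u_{k-1}+u_{k+1}+b_k)\,d\mu_k=\int u_k\,d(\mu_{k-1}+\mu_{k+1})+[k=0]\,\frac{p+1}p\,u_0(\infty).
\]
When we sum over $k$, the integrals of the $u_j$ cancel and \eqref{dual} remains.
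\end{proof}

For $u_k=\log|S_{\rho,k}|-Z(\rho,k)g_k$, problem \eqref{bvp} is the system \eqref{system} with $b_k=b_{\rho,k}-\log v_k$, where
\[
b_{\rho,k}=Z(\rho,k-1)g_{k-1}+Z(\rho,k+1)g_{k+1}-\log\frac{2\chi_{\rho,k}}{|R_{k-1}|}
\]
and the terms with $g_{-1}$ and $g_p$ are omitted. The function $b_{\rho,k}$ belongs to $L^1(\omega_k)$ and does not depend on the measures.

The next lemma is a form of Szeg\H{o}'s theorem for reciprocal polynomial weights. Its exterior asymptotics are known, see \cite{CL,Sta} and \cite[Section 2]{DY}. We include a proof, by the classical $L^2$ method (cf.\ \cite{Wid}), in order to have all three conclusions in the form we need. We drop the index $k$.

\begin{lemma}\label{lem:vary}
Let $\sigma$ be a finite positive measure on $\Delta$ whose density $v$ with respect to $\omega$ satisfies $\log v\in L^1(\omega)$. Let $d_n\to\infty$, and let $L_n$ be real polynomials of degree at most $2d_n+1$ with zeros in a fixed compact subset of $\mathbb R\setminus\Delta$. Let $h_n$ be equicontinuous functions on $\Delta$, uniformly bounded above and below by positive constants. Denote by $f_n$ the orthonormal polynomial of degree $d_n$, with positive leading coefficient, for $h_n\,d\sigma/|L_n|$. Define $O_n$ by requiring that $O_n/\varphi^{d_n}$ be a Szeg\H{o} function and that $2h_nv|O_n^\pm|^2=|L_n|$ a.e. Then
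\begin{equation}\label{vary}
\frac{f_n}{O_n}\to1\ \text{ locally uniformly in }\Cb\setminus\Delta,\qquad\int\frac{|f_n-2\re O_n^+|^2}{|O_n^+|^2}\,d\omega\to0,
\end{equation}
and $f_n^2h_n\,d\sigma/|L_n|\to d\omega$ weak-star. Moreover, \eqref{vary} remains true if $O_n$ is multiplied by Szeg\H{o} functions $X_n$ with $|X_n^\pm|\to1$ uniformly.
\end{lemma}

\begin{proof}
For such $X_n$ we have $X_n\to1$ locally uniformly, and
\[
\int|X_n^+-1|^2d\omega=\int|X_n^+|^2d\omega-2X_n(\infty)+1\to0.
\]
So multiplication by $X_n$ preserves \eqref{vary}.

We may assume that $\Delta=[-1,1]$. Moving one linear factor of $L_n$ into $h_n$ if necessary, we may assume that $\deg L_n\leq2d_n$. Passing to a subsequence and absorbing the limit of $h_n$ into $\sigma$, we may assume that $h_n\to1$ uniformly. By the previous paragraph, we may then omit $h_n$ from the definition of $O_n$.

\emph{Step 1: transfer to the disk.} Let $\zeta=1/\varphi(\tau)$, so that $\tau=(\zeta+1/\zeta)/2$. Let $m$ be normalized arc length on the unit circle, and let $\sigma^\circ=v\,m+\sigma_s^\circ$ be the symmetric lift of $\sigma$ to the circle. Let $D$ be the outer function with $|D|^2=v$ and $D(0)>0$. If $\zeta_j\in(-1,1)$ are the images of the zeros of $L_n$, then $|L_n|=|W_n|^2$ on the circle, where $W_n$ is a positive multiple of $\prod_j(1-\zeta_j\zeta)$. Thus $O_n=\zeta^{-d_n}W_n/(\sqrt2D)$.

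The function $B_n(\zeta)=\zeta^{2d_n}W_n(1/\zeta)/W_n(\zeta)$ is a Blaschke product of degree $2d_n$ whose zeros lie in a fixed compact subset of the disk. So $B_n\to0$ locally uniformly in the disk, and each of its Taylor coefficients tends to zero. Consequently,
\begin{equation}\label{weaknull}
\int B_nu\,dm\to0\qquad\text{for every }u\in L^1(m).
\end{equation}

The map $q\mapsto y=\zeta^{d_n}q(\tau)/W_n(\zeta)$ takes the real polynomials of degree at most $d_n$ onto the space $\mathcal Y_n$ of real rational functions that have no pole in the closed disk and satisfy $y(\zeta)=B_n(\zeta)y(1/\zeta)$. Indeed, this identity says that $\zeta^{-d_n}W_ny$ is invariant under $\zeta\mapsto1/\zeta$. We have $\int q^2d\sigma/|L_n|=\int|y|^2d\sigma^\circ$, and $y(0)$ is a fixed positive multiple of the coefficient of $\tau^{d_n}$ in $q$. Let $y_n$ correspond to $f_n$. Then $\int|y_n|^2d\sigma^\circ\to1$, and the extremal property of $f_n$ gives
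\begin{equation}\label{yext}
y(0)\leq(1+o(1))\,y_n(0)\,\|y\|_{L^2(\sigma^\circ)},\qquad y\in\mathcal Y_n .
\end{equation}

\emph{Step 2: a lower bound for $y_n(0)$.} Let $\epsilon>0$. By Szeg\H{o}'s theorem \cite[Theorem 2.3.1]{Sim}, there is a polynomial $s$ with $s(0)=1$ and $\int|s|^2d\sigma^\circ\leq D(0)^2+\epsilon$. By symmetry it can be taken real. Since $\int|s|^2v\,dm\geq D(0)^2$, we have $\int|s|^2d\sigma_s^\circ\leq\epsilon$.

Let $T_n$ be the sum of the terms with non-positive powers in the Laurent expansion of $B_n(\zeta)s(1/\zeta)$ at $0$. It has at most $\deg s+1$ terms, and its coefficients tend to zero. Put
\[
y(\zeta)=s(\zeta)-T_n(\zeta)+B_n(\zeta)\big(s(1/\zeta)-T_n(1/\zeta)\big).
\]
Then $y\in\mathcal Y_n$, $y(0)\to1$, and $y=s+B_n\overline s+o(1)$ uniformly on the circle. By \eqref{weaknull},
\[
\limsup\int|y|^2d\sigma^\circ\leq2\int|s|^2v\,dm+4\int|s|^2d\sigma_s^\circ\leq2D(0)^2+4\epsilon .
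\]
As $\epsilon$ is arbitrary, \eqref{yext} gives $\liminf\sqrt2\,y_n(0)D(0)\geq1$.

\emph{Step 3: conclusion.} Put $Y_n=(1+B_nD/\overline D)/\sqrt2$ on the circle. By \eqref{weaknull}, $|Y_n|^2=1+\re(B_nD/\overline D)$ tends weakly to $1$. Since $y_n\overline{B_n}=\overline{y_n}$ on the circle, we have $\int y_nD\overline{Y_n}\,dm=\sqrt2\,y_n(0)D(0)$. Therefore
\[
\int|y_nD-Y_n|^2dm+\int|y_n|^2d\sigma_s^\circ=\int|y_n|^2d\sigma^\circ+\int|Y_n|^2dm-2\sqrt2\,y_n(0)D(0),
\]
and this tends to $0$ by Step 2. Now $f_n/O_n=\sqrt2\,y_nD$, and $(O_n+\overline{O_n})/O_n=\sqrt2\,Y_n$ on the circle. This proves the second relation in \eqref{vary}. The first follows from Cauchy's formula for $y_nD\in H^2$ and \eqref{weaknull}. Finally, $|y_n|^2d\sigma^\circ-|Y_n|^2dm$ tends to zero in total variation, which gives the weak-star limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strong}}

\emph{Proof of (b).} Fix $\rho$, so that $\chi_{n,k}=\chi_{\rho,k}$. By \eqref{deg}, \eqref{Fmeas} and \eqref{cauchy}, Lemma \ref{lem:vary} applies to $f_n=F_{n,k}$, with
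\[
\sigma=\chi_{\rho,k}\sigma_k^*,\qquad L_n=F_{n,k-1}F_{n,k+1},\qquad h_n=h_{n,k}.
\]
Denote the corresponding function $O_n$ by $O_{n,k}$. The lemma gives $\xi_{n,k}\to\omega_k$, and hence
\begin{equation}\label{xilim}
\widehat\xi_{n,k}\to1/R_k\qquad\text{locally uniformly in }\C\setminus\Delta_k .
\end{equation}
In particular, $h_{n,k}|R_{k-1}|\to1$ uniformly on $\Delta_k$.

Both $\mu_k$ and $\theta^{-1}\omega_k-\mu_k$ are positive measures. Their potentials are lower semicontinuous and have a continuous sum, so $V_k$ is continuous. By Lemma \ref{lem:equil}, $V_k=\overline V_k$ on all of $\Delta_k$. It follows that $\Phi_k/\varphi_k^{p-k}$ is a Szeg\H{o} function with boundary modulus $e^{p\overline V_k}$. By \eqref{deg} and \eqref{bvp}, $\Pi_{n,k}/\varphi_k^{Z(n,k)}$ is a Szeg\H{o} function, and the $\Pi_{n,k}$ also satisfy \eqref{bvp}. Thus $O_{n,k}/\Pi_{n,k}$ is a Szeg\H{o} function with
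\begin{equation}\label{ratio}
\Big|\frac{O_{n,k}^\pm}{\Pi_{n,k}^\pm}\Big|^2=\frac1{h_{n,k}|R_{k-1}|}\,\Big|\frac{F_{n,k-1}}{\Pi_{n,k-1}}\Big|\,\Big|\frac{F_{n,k+1}}{\Pi_{n,k+1}}\Big|\qquad\text{a.e. on }\Delta_k .
\end{equation}

Let $x_{n,k}$ be the maximum of $\big|\log|F_{n,k}/\Pi_{n,k}|\big|$ on $\Delta_{k-1}\cup\Delta_{k+1}\cup\{\infty\}$, and let $x_{n,-1}=x_{n,p}=0$. By \eqref{ratio},
\[
2\big|\log|O_{n,k}/\Pi_{n,k}|\big|\leq x_{n,k-1}+x_{n,k+1}+o(1)\qquad\text{throughout }\Cb\setminus\Delta_k .
\]
Since $F_{n,k}/O_{n,k}\to1$ locally uniformly, we get $2x_{n,k}\leq x_{n,k-1}+x_{n,k+1}+o(1)$. By \eqref{max}, $x_{n,k}\to0$. So the right-hand side of \eqref{ratio} tends to $1$ uniformly, and the last statement of Lemma \ref{lem:vary} gives \eqref{strongF}. In particular $\gamma_{n,0}/\pi_n\to1$. The formulas for $Q_n$ and $\Psi_{n,k}$ now follow from \eqref{PsiF} and \eqref{xilim}.

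\medskip
\emph{Proof of (a).} Suppose first that every $\sigma_k$ satisfies Szeg\H{o}'s condition. Let $(u_k^*)$ be the solution of \eqref{system} for $b_k=-\log v_k$. We compare leading coefficients in \eqref{strongF}, using $\lambda p=(n-\rho)/(p+1)$ and the linearity in Lemma \ref{lem:system}. This gives
\begin{equation}\label{gammaas}
\log\gamma_{n,k}=\frac{nt_k}{p+1}+u_k^*(\infty)+c_{\rho,k}+o(1),
\end{equation}
where the real constants $c_{\rho,k}$ do not depend on the measures. By \eqref{An} and \eqref{Kgamma},
\[
-\log A_n=\sum_{j=n-p+1}^n\big(\log\gamma_{j,0}+\log\gamma_{j,r(j)}-\log\gamma_{j,r(j)+1}\big).
\]
Insert \eqref{gammaas}. As $r(j)$ runs through $0,\ldots,p-1$, the sums of the $t_k$ and of the $u_k^*(\infty)$ telescope, and we obtain
\[
-\log A_n=nt_0+(p+1)u_0^*(\infty)-\log\mathcal B_\rho+o(1),
\]
with $\mathcal B_\rho>0$ independent of the measures. By \eqref{dual}, this is \eqref{szego}.

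Now suppose that some $\sigma_j$ does not satisfy Szeg\H{o}'s condition. For $\epsilon>0$, consider the Nikishin system in which every $\sigma_k^*$ is replaced by $\sigma_k^*+\epsilon\omega_k$, and let $\gamma_{n,0}^\epsilon$ be its normalizing constants. The integrals $I_k$ increase with the measures, so \eqref{extremal} gives
\[
\gamma_{n,0}^{-(p+1)}\leq C(\gamma_{n,0}^\epsilon)^{-(p+1)},
\]
with $C$ independent of $n$ and $\epsilon$. The new system satisfies Szeg\H{o}'s condition. Lemma \ref{lem:shift}, together with \eqref{gammaas} and \eqref{dual} for the new system, yields
\[
\limsup_{n\to\infty}\frac{A_n}{\cC^n}\leq C\exp\Big(p\sum_{k=0}^{p-1}\int\log(v_k+\epsilon)\,d\mu_k\Big).
\]
By monotone convergence, the right-hand side tends to $0$ as $\epsilon\to0$. So both sides of \eqref{szego} vanish. \qed

\section{Hermite--Pad\'e approximation}\label{sec:HP}

Let $Q_{n,j}$ be the polynomial part of $Q_n\widehat s_j$ at $\infty$. The remainders of the Hermite--Pad\'e approximants are $\delta_{n,j}=\widehat s_j-Q_{n,j}/Q_n$. Put $\Omega_j=\C\setminus(\{0\}\cup\Gamma_0\cup\cdots\cup\Gamma_{j+1})$ and $\widehat s_{j+1,j}=1$. The first part of the next result removes the Dirichlet regularity hypothesis from \cite[Theorem 6.2]{LM}.

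\begin{corollary}
Let $0\leq j\leq p-1$ and $\tau=z^{p+1}$. If every $\sigma_k$ is in $\Reg$ and has a support of positive capacity, then, in the notation of Section \ref{sec:weak},
\[
\lim_{n\to\infty}\frac1n\log|\delta_{n,j}(z)|=\frac{V_1(\tau)-2V_0(\tau)}{p+1}<0
\]
locally uniformly in $\Omega_j$. If every $\sigma_k$ satisfies Szeg\H{o}'s condition, then locally uniformly in $\Omega_j$,
\[
\delta_{n,j}(z)=\widehat s_{1,j}(z)\,\frac{z^{\ell(n-1)-\ell(n)}\,\Pi_{n,1}(\tau)}{R_0(\tau)\,\Pi_{n,0}(\tau)^2}\,(1+o(1)).
\]
\end{corollary}

\begin{proof}
We follow the argument of \cite{GRS} and \cite[Section 6]{LM}, where it is shown that
\[
Q_n\delta_{n,j}=\sum_{i=1}^{j+1}(-1)^{i-1}\widehat s_{i,j}\Psi_{n,i}
\]
and that $\widehat s_{1,j}$ has no zeros in $\Omega_j$. Formula \eqref{rootPsi} holds in both cases: by Theorem \ref{thm:weak} in the first, and by Theorem \ref{thm:strong}(b) in the second. It gives
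\[
\frac1n\log\Big|\frac{\Psi_{n,i+1}(z)}{\Psi_{n,i}(z)}\Big|\to\frac{2\big(\overline V_i(\tau)-V_i(\tau)\big)}{p+1},\qquad 0\leq i\leq j,
\]
locally uniformly in $\Omega_j$. These limits are negative by Lemma \ref{lem:equil}. Hence $\delta_{n,j}=\widehat s_{1,j}\Psi_{n,1}Q_n^{-1}(1+o(1))$. The first formula is now the case $i=0$ above, and the second follows from Theorem \ref{thm:strong}(b), since $\varepsilon_{n,1}=1$.
\end{proof}

\end{document}
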